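\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\SL}{\mathbin{/}}
\newcommand{\MALC}{\mathbf{MALC}}
\newcommand{\IAL}{\mathbf{IAL}}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lt}{\triangleleft}
\newcommand{\seg}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Logic of Language Models with Additive Disjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the logic of language models for the Lambek calculus with both additives, read as intersection and union. The multiplicative-additive Lambek calculus is known to be incomplete for these models, since it misses the distributivity law. We show that distributivity is not the only obstacle: no set of axioms in finitely many variables makes the calculus complete. Nevertheless, we find the exact complexity of the theory of language models. It is coNEXPTIME-complete, and hardness needs no additive other than disjunction. Without product, it is PSPACE-complete. The upper bounds come from a complete cut-free calculus whose antecedents are acyclic graphs. These results hold both with and without the empty word. Finally, for languages without the empty word, a constant for the greatest or the least language makes the theory not recursively enumerable.
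\end{abstract}

\section{Introduction}

The connectives of the Lambek calculus~\cite{Lambek} were designed as operations on formal languages. Together with the two additives, they are product $\cdot$, the divisions $\BS$ and $\SL$, conjunction $\wedge$, and disjunction $\vee$. Formulae are built from variables using these five connectives. There are no constants until Section~\ref{S:top}.

The operations make sense for subsets of any semigroup $M$. The additives are intersection and union, and
\begin{align*}
 A \cdot B &= \{ uv \mid u \in A,\ v \in B \},\\
 A \BS B &= \{ u \in M \mid vu \in B \text{ for all } v \in A \},\\
 B \SL A &= \{ u \in M \mid uv \in B \text{ for all } v \in A \}.
\end{align*}
A \emph{model} over $M$ is a map $w$ from formulae to subsets of $M$ that commutes with the five operations. A sequent $A_1, \ldots, A_m \vdash C$ is \emph{true} in it if $w(A_1) \cdot \ldots \cdot w(A_m) \subseteq w(C)$.

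We treat two settings in parallel.
\begin{itemize}
\item In the \emph{strict} setting, antecedents are non-empty (Lambek's restriction) and $M$ is a semigroup. The \emph{language models} are those over $\Sigma^+$, known as L-models.
\item In the \emph{non-strict} setting, $M$ is a monoid, and an empty antecedent denotes $\{1\}$. The language models are those over $\Sigma^*$, known as L$\varepsilon$-models.
\end{itemize}
A sequent is \emph{valid} if it is true in all language models of the setting. Unless stated otherwise, every result below holds in both settings.

The standard calculi for the two settings are $\MALC$ and $\MALC^*$. Adding permutation and weakening to $\MALC^*$ gives intuitionistic affine logic $\IAL$. Their rules can be found in~\cite{KKS}; we shall only need their algebraic soundness. The calculi are complete for language models in the fragment $\BS, \SL, \wedge$ (Buszkowski~\cite{Busz82}) and in the fragment $\BS, \SL, \cdot$ (Pentus~\cite{Pentus95,Pentus98}). In the full language they are incomplete, because the distributivity law
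\[
 (A \vee C) \wedge (B \vee C) \vdash (A \wedge B) \vee C \tag{$\Dc$}
\]
is valid but not derivable~\cite{OnoKomori}. Kanovich, Kuznetsov, and Scedrov~\cite{KKS} traced the problem to disjunction: some consequences of $\Dc$ in the language $\BS, \SL, \vee$ are underivable even in $\IAL$.

There are two known responses. One is to change the semantics, so that disjunction is no longer union~\cite{Wurm,KuznSCL}. The other is to add $\Dc$ as an axiom scheme, which gives a decidable system~\cite{Kozak}. Neither tells us which sequents are valid for languages with the usual union. The published work known to us gives neither an axiomatization nor an algorithm for this set. Nearby theories are undecidable: this happens with the unit constant~\cite{KKS}, and for distributive residuated lattices with a weak negation~\cite{BI}.

Our two main results are the following. Validity is coNEXPTIME-complete (Theorem~\ref{Th:complexity}). No extension of $\MALC + \Dc$ by axioms in finitely many variables captures it (Theorem~\ref{Th:nfa}). Both rest on Section~\ref{S:nets}, which gives a complete calculus with an exponential bound on refutations. Section~\ref{S:top} shows that decidability is lost when a lattice constant is added.

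One family of auxiliary semigroups will be used twice. For a linearly ordered set $U$, let $M_U$ consist of a zero $0$ and all pairs $(x,y)$ with $x<y$. We put $(x,y)(y,z) = (x,z)$, and all other products are $0$. In the non-strict setting we also adjoin a unit $1$.

\section{A Complete Calculus with Both Additives}\label{S:nets}

\subsection{The Calculus of Nets}

One word can be factorized in several ways, and a disjunction must be resolved in the same way in all factorizations sharing a factor. We therefore let antecedents record several factorizations at once. Graphs labelled by formulae have a long history in relational semantics and labelled deduction for the Lambek calculus~\cite{AM94,Kurtonina}.

A \emph{graph} is a finite set of vertices with a set of \emph{edges} $(i,A,j)$, where $i,j$ are vertices and $A$ is a formula. Our graphs are acyclic. We write $i \le j$ if there is a path, possibly empty, from $i$ to $j$. The notation $i \lt j$ means $i<j$ in the strict setting and $i \le j$ in the non-strict one.

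\begin{definition}
A \emph{net} is an acyclic graph $N$ with a source $s$ and a sink $t$, such that $s \lt t$ and $s \le i \le t$ for every vertex $i$. For $i \lt j$, the subnet $N[i,j]$ consists of the vertices $x$ with $i \le x \le j$ and all edges between them.
\end{definition}

A sequence of formulae is identified with the net that is a single path with these labels. We write $N + e$ for $N$ with the edge $e$ added.

The calculus $\NC$ derives expressions $N \vdash C$. Its axioms are $N \vdash p$, where $p$ is a variable and $(s,p,t) \in N$. Each left rule requires a \emph{principal edge} in $N$, shown in the second column.
\[
\renewcommand{\arraystretch}{2.4}
\begin{array}{lll}
\wedge L & (i, A \wedge B, k) & \dfrac{N + (i,A,k) + (i,B,k) \vdash C}{N \vdash C} \\
\vee L & (i, A \vee B, k) & \dfrac{N + (i,A,k) \vdash C \qquad N + (i,B,k) \vdash C}{N \vdash C} \\
\cdot\, L & (i, A \cdot B, k) & \dfrac{N + (i,A,j) + (j,B,k) \vdash C}{N \vdash C} \quad (j \text{ new}) \\
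\BS L & (j, A \BS B, k) & \dfrac{N[i,j] \vdash A \qquad N + (i,B,k) \vdash C}{N \vdash C} \quad (i \lt j) \\
\SL L & (i, B \SL A, j) & \dfrac{N[j,k] \vdash A \qquad N + (i,B,k) \vdash C}{N \vdash C} \quad (j \lt k)
\end{array}
\]
The right rules are as follows, where $s \lt j \lt t$ and $h$ is a new vertex:
\[
\frac{N \vdash A \quad N \vdash B}{N \vdash A \wedge B} \qquad
\frac{N \vdash A}{N \vdash A \vee B} \qquad
\frac{N \vdash B}{N \vdash A \vee B}
\]
\[
\frac{N[s,j] \vdash A \quad N[j,t] \vdash B}{N \vdash A \cdot B} \qquad
\frac{N + (h,A,s) \vdash B}{N \vdash A \BS B} \qquad
\frac{N + (t,A,h) \vdash B}{N \vdash B \SL A}
\]

We shall also use finite certificates of non-validity. In the next definition, $G$ records what is required to be true and $\Fc$ what is required to be false.

\begin{definition}\label{D:ref}
A \emph{refutation} of $A_1, \ldots, A_m \vdash C$ consists of an acyclic graph $G$, a set of \emph{live} pairs $(i,j)$ with $i \le j$, and a set $\Fc$ of triples $(i,A,j)$ with $(i,j)$ live and $i \lt j$. All formulae in $G$ and $\Fc$ are subformulae of the sequent, and the following conditions hold.
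\begin{enumerate}
\item Each $(i,i)$ is live, and so is the pair of endpoints of each edge. If $(i,l)$ is live and $i \le j \le k \le l$, then $(j,k)$ is live.
\item There is a path labelled $A_1, \ldots, A_m$ from some $s$ to some $t$ with $(s,C,t) \in \Fc$.
\item If $p$ is a variable, no triple $(i,p,j)$ is in both $G$ and $\Fc$.
\item If $(i, A \wedge B, k)$ is in $G$, then both $(i,A,k)$ and $(i,B,k)$ are in $G$. If it is in $\Fc$, then at least one of them is in $\Fc$. For $A \vee B$, exchange ``both'' and ``at least one''.
\item If $(i, A \cdot B, k) \in G$, then $(i,A,j), (j,B,k) \in G$ for some $j$. If $(i, A \cdot B, k) \in \Fc$ and $i \lt j \lt k$, then $(i,A,j) \in \Fc$ or $(j,B,k) \in \Fc$.
\item If $(j, A \BS B, k) \in G$, $i \lt j$, and $(i,k)$ is live, then $(i,A,j) \in \Fc$ or $(i,B,k) \in G$. If $(j, A \BS B, k) \in \Fc$, then $(i,A,j) \in G$ and $(i,B,k) \in \Fc$ for some $i$. The mirror conditions hold for $\SL$.
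\end{enumerate}
\end{definition}

Let $|A|$ be the number of occurrences of variables and connectives in $A$. The \emph{size} of a sequent is the sum of $|A|$ over its formulae.

\begin{theorem}\label{Th:compl}
For a sequent of size $n$, the following are equivalent:
\begin{enumerate}
\item[(a)] it is derivable in $\NC$;
\item[(b)] it is true in all models over semigroups (in the non-strict setting, monoids);
\item[(c)] it is valid;
\item[(d)] it has no refutation.
\end{enumerate}
Moreover, if it has a refutation, then it has one with $2^{O(n^3 \log n)}$ vertices.
\end{theorem}

The proof takes the rest of this section. We start with soundness.

\begin{lemma}\label{Lm:sound}
A sequent derivable in $\NC$ is true in all models.
\end{lemma}

\begin{proof}
A \emph{realization} of $N$ in a model $w$ assigns an element $f(i,j)$ to each pair $i<j$, so that $f(i,j)f(j,k) = f(i,k)$, and $f(i,j) \in w(A)$ for each edge $(i,A,j)$. In the non-strict setting let $f(i,i) = 1$. Call $N \vdash C$ true if $f(s,t) \in w(C)$ for all realizations. For paths this is the usual notion of truth.

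The axioms are true, and realizations restrict to subnets. For $\BS L$, the first premise gives $f(i,j) \in w(A)$. Hence $f(i,k) \in w(B)$, and $f$ realizes the net of the second premise. For $\cdot\, L$, write $f(i,k) = uv$ with $u \in w(A)$, $v \in w(B)$. Extend $f$ by $f(i,j) = u$ and $f(j,k) = v$, with $f(x,j) = f(x,i)u$ for $x<i$ and $f(j,y) = vf(k,y)$ for $k<y$. For the right rule for $\BS$, any $u \in w(A)$ gives an extension with $f(h,s) = u$, so $uf(s,t) \in w(B)$. The other rules are symmetric or immediate.
\end{proof}

\subsection{Refutations of Exponential Size}

The \emph{weight} of a path is the sum of $|A|$ over its edges, and $\wt(N)$ is the greatest weight of a path in $N$. This measure resembles the multiplicative length used in proof search for distributive systems (cf.~\cite{Kozak}). Let $\#N$ be the number of paths from the source to the sink.

A net $N$ is \emph{saturated} if the following hold, in the notation of the left rules.
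\begin{itemize}
\item For each edge labelled $A \wedge B$, both $(i,A,k)$ and $(i,B,k)$ are in $N$. For each edge labelled $A \vee B$, at least one of them is.
\item For each edge labelled $A \cdot B$, there is $j$ with $(i,A,j), (j,B,k) \in N$.
\item For each instance of $\BS L$ or $\SL L$ whose first premise is derivable, $(i,B,k) \in N$.
\end{itemize}
If $N \vdash C$ is underivable and one of these conditions is violated, the corresponding rule has an underivable premise $N' \vdash C$ in which this violation is repaired. Call the passage from $N$ to $N'$ a \emph{step}. Each step adds at least one edge.

\begin{lemma}\label{Lm:sat}
Let $N \vdash C$ be underivable and $\wt(N) \le n$. Then finitely many steps lead to a saturated net $N'$ such that $N' \vdash C$ is underivable, $\wt(N') = \wt(N)$, and $\#N' \le (2n^2)^{n+1} \cdot \#N$.
\end{lemma}

\begin{proof}
Let $N'$ be reached after any finite number of steps. Let $P$ be a path from source to sink in $N'$ that does not lie in $N$. Consider the last step that created an edge of $P$, and let $Q$ be the part of $P$ created by this step. For $\cdot\, L$, the part $Q$ consists of both new edges, since all other edges at the new vertex are created later. For the other rules, $Q$ is a single edge.

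Replace $Q$ by the principal edge of the step. For $\BS L$, precede this edge by a path from $i$ to $j$ that existed before the step. For $\SL L$, follow it by such a path from $j$ to $k$. The resulting path $P^-$ is strictly heavier than $P$, and all its edges existed before the step. Iterating, we arrive at a path of $N$. Hence $\wt(N') = \wt(N)$, there are at most $n$ iterations, and all paths have at most $n$ edges.

Given $P^-$, there are at most $2n^2$ possibilities for $P$. Indeed, there are at most $n^2$ choices of the segment that replaced $Q$. A segment of one edge allows at most two choices of $Q$, since $\cdot\, L$ is applied at most once to each edge. A longer segment also allows at most two, since its principal edge is the first or the last one. Thus
\[
 \#N' \le \#N \cdot \sum_{r \le n} (2n^2)^r \le (2n^2)^{n+1} \cdot \#N .
\]
Every edge lies on a path from source to sink. So the number of edges is bounded, and the process stops.
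\end{proof}

\begin{lemma}\label{Lm:small}
A sequent of size $n$ that is not derivable in $\NC$ has a refutation with $2^{O(n^3 \log n)}$ vertices.
\end{lemma}

\begin{proof}
We build a tree of \emph{nodes} $(N,r)$, where $N$ is a saturated net and $\wt(N) \le r \le n$. The root is $(N_0,n)$, where $N_0$ is obtained from the given sequent by Lemma~\ref{Lm:sat}. Say that $(i,A,j)$ \emph{fails} at $(N,r)$ if $i \lt j$ in $N$, $A$ is a subformula of the sequent,
\[
 \wt(N[i,j]) + |A| \le r, \quad \text{and} \quad N[i,j] \vdash A \text{ is underivable}.
\]
If $(x, A \BS B, y)$ fails at $(N,r)$, then $N[x,y] + (h,A,x) \vdash B$ is underivable. Lemma~\ref{Lm:sat} turns this net into a saturated net $N'$, and we make $(N', r-1)$ a child of $(N,r)$. Since $\wt(N') + |B| \le r-1$, the triple $(h,B,y)$ fails at this child. Failing triples with $\SL$ are treated symmetrically. The vertex $h$ and the vertices created by steps are called \emph{new}; they are chosen fresh for the whole tree.

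\emph{In the case of $\BS$, each edge of $N'$ outside $N[x,y]$ starts at a new vertex.} We argue by induction on the steps. Suppose this holds so far. Then the part of the current net that is reachable from an old vertex is the same as in $N[x,y]$. If the vertex $i$ of the next step were old, the violation being repaired would already be present in $N$. But $N$ is saturated. So $i$ is new, and the added edges start at new vertices.

Let $G$ be the union of all nets of the tree. \emph{The graph $G$ is acyclic, and each net $N$ of the tree is convex in $G$}, that is, every path of $G$ between vertices of $N$ lies in $N$. To see this, attach the nets one at a time, parents first. Suppose that $N'$ is attached along $N[x,y]$ as above. No earlier vertex reaches a new one. Thus no cycle appears, and there are no new paths between earlier vertices, so the earlier nets stay convex. A path between vertices of $N'$ consists of new edges followed by an old path with both ends in $N[x,y]$. The latter lies in $N$ by convexity, hence in $N[x,y]$. So $N'$ is convex too. The case of $\SL$ is symmetric.

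Call a pair $i \le j$ live if $i$ and $j$ lie in a common net of the tree. Let $\Fc$ consist of the triples that fail at some node. We check Definition~\ref{D:ref}. Condition~1 follows from convexity, and condition~2 holds at the root. Condition~3 follows from convexity and the axioms. In conditions~4 and~5, the clauses for $G$ follow from saturation, and those for $\Fc$ from convexity and the right rules.

In condition~6, the clause for $\Fc$ is provided by the children. For the other clause, let $(j, A \BS B, k) \in G$, let $i \lt j$, and let $i$ and $k$ lie in the net of a node $(N,r)$. By convexity the edge lies in $N$, and $i \lt j$ in $N$. If $(i,B,k) \notin N$, then $N[i,j] \vdash A$ is underivable by saturation. Moreover, $\wt(N[i,j]) + |A| \le \wt(N) \le r$. So $(i,A,j) \in \Fc$.

It remains to count. The tree has depth at most $n$. Passing to a subnet and adding a new source or sink do not increase $\#N$. Hence $\#N \le (2n^2)^{(n+1)^2}$ for every net of the tree, and every net has $2^{O(n^2 \log n)}$ vertices. A node has at most $n$ children for each pair of its vertices. The bound follows.
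\end{proof}

\subsection{From Refutations to Languages}

Fix a refutation of a sequent of size $n$. We lay its vertices out along one long word and read live pairs as factors of this word. This idea comes from Pentus' proof~\cite{Pentus95}. As in Buszkowski's cofinite models~\cite{Busz96}, certain irrelevant words will be put into all languages. The difficulty lies in products. An irrelevant word needs long factorizations into irrelevant words, while a live word must get no unintended factorization.

List the vertices of $G$ in a linear order extending $\le$. Replace each vertex by a \emph{row} of $4n+1$ \emph{positions}, carrying the \emph{signs}
\[
 \underbrace{-2, \ldots, -2}_{n},\ \underbrace{-1, \ldots, -1}_{n},\ 0,\ \underbrace{1, \ldots, 1}_{n},\ \underbrace{2, \ldots, 2}_{n}.
\]
Number all positions, row after row, by $0, \ldots, L$. Let $\nu(x)$ be the vertex of position $x$, and $\sigma(x)$ its sign. A vertex is identified with the position of sign $0$ in its row. For vertices, $\le$ still denotes the order of $G$. Signs are partially ordered by
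\[
 \lambda \sqsubseteq \rho \iff \lambda = \rho \ \text{ or } \ \operatorname{sgn} \lambda < \operatorname{sgn} \rho .
\]
Thus $1$ and $2$ are incomparable, and so are $-1$ and $-2$.

The alphabet $\Sigma$ consists of letters $a_1, \ldots, a_L$ and two \emph{separators} $\sharp_1, \sharp_2$. If position $x$ precedes $y$, let $\seg{x,y} = a_{x+1} \ldots a_y$. For a live pair with $i \lt j$, the \emph{live word} $[i,j]$ is $\seg{i,j}$ if $i \ne j$, and $\varepsilon$ if $i = j$.

A \emph{block} of a word is a maximal non-empty factor without separators. A block of the form $\seg{x,y}$ has a left and a right sign.
\begin{itemize}
\item Its \emph{left sign} $\lambda$ is $-c$ if $\sigma(x) = 0$ and the block immediately follows $\sharp_c$. Otherwise $\lambda = \sigma(x)$.
\item Its \emph{right sign} $\rho$ is $c$ if $\sigma(y) = 0$ and the block immediately precedes $\sharp_c$. Otherwise $\rho = \sigma(y)$.
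\end{itemize}
Such a block is \emph{bad} if $\nu(x) \not\le \nu(y)$, or if $(\nu(x), \nu(y))$ is live and $\lambda \not\sqsubseteq \rho$. Blocks that are not of the form $\seg{x,y}$ are never bad.

Let $S$ be the set of words of $\Sigma^+$ (in the non-strict setting, $\Sigma^*$) without bad blocks. It contains all live words. Let $J$ be the set of words of $S$ that are not live. Notice that $\sharp_1, \sharp_2 \in J$.

\begin{lemma}\label{Lm:words}
\begin{enumerate}
\item[(a)] $S$ is closed under concatenation.
\item[(b)] If $[i,k] = uv$ with $u, v \in S$, then $u = [i,j]$ and $v = [j,k]$ for some $j$ with $i \lt j \lt k$. Consequently, $JS \cup SJ \subseteq J$.
\item[(c)] If $z$ is a non-empty live word and $u \in S$, then each of $zu$ and $uz$ is live or belongs to $J^n$.
\item[(d)] If $g \notin S$, then $g\,\sharp_c^n \notin S$ for some $c$, and $\sharp_c^n\, g \notin S$ for some $c$.
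\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u,v \in S$ be non-empty. Only the blocks at their junction are affected by concatenation. If there is a separator at the junction, then a right sign can only rise and a left sign can only fall, so no block becomes bad.

Otherwise two blocks merge. Suppose that the merged block is $\seg{x,z}$, with signs $\lambda$ and $\rho$. Then its parts are $\seg{x,y}$ and $\seg{y,z}$, and $\nu(x) \le \nu(y) \le \nu(z)$. If $(\nu(x), \nu(z))$ is live, so are $(\nu(x), \nu(y))$ and $(\nu(y), \nu(z))$. Hence $\lambda \sqsubseteq \sigma(y) \sqsubseteq \rho$.

(b) If $u$ or $v$ is empty, take $j = i$ or $j = k$. Otherwise $u = \seg{i,y}$ and $v = \seg{y,k}$, where $i \le \nu(y) \le k$. Both $(i, \nu(y))$ and $(\nu(y), k)$ are live, so $0 \sqsubseteq \sigma(y) \sqsubseteq 0$. Therefore $y$ is a vertex.

(c) By symmetry, consider $zu$, where $z = [i,j]$ and $zu$ is not live. For $c \in \{1,2\}$, let $x_1, \ldots, x_n$ be the successive positions of sign $c$ in the row of $i$. Then
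\[
 zu = \seg{i,x_1} \seg{x_1,x_2} \ldots \seg{x_{n-1},x_n}\, g, \qquad g = \seg{x_n,j}\, u .
\]
The first $n$ factors are in $J$, and $g$ is not live. Since $J^{n+1} \subseteq J^n$, it suffices to choose $c$ so that $g \in S$.

By (a), $zu \in S$, so only the first block of $g$ could be bad. It has the form $\seg{x_n,y}$ only if the first block of $zu$ is $\seg{i,y}$, and then $i \le \nu(y)$. Thus either $c$ will do, unless we are in this case and $(i, \nu(y))$ is live. The two blocks then have the same right sign $\rho$, and $0 \sqsubseteq \rho$. If $\rho = 0$, then $y$ is a vertex and no separator follows, so $zu = [i,y]$ is live. This was excluded. Hence $\rho \in \{1,2\}$, and we take $c = \rho$.

(d) Take a bad block $\seg{x,y}$ of $g$, with left sign $\lambda$. It stays bad in $g\,\sharp_c^n$ for both $c$, unless it is a suffix of $g$, $\sigma(y) = 0$, and $(\nu(x), \nu(y))$ is live. In that case $\lambda \not\sqsubseteq 0$, so $\lambda \in \{1,2\}$. For $c = 3 - \lambda$ the block stays bad. The other claim is symmetric.
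\end{proof}

Two incomparable positive signs are needed to have (c) and (d) together. Now define a language model by
\[
 w(p) = J \cup \{ [i,j] \mid (i,p,j) \in G \}.
\]

\begin{lemma}\label{Lm:truth}
For every subformula $E$ of the sequent:
\begin{enumerate}
\item[(i)] $J^{|E|} \subseteq w(E) \subseteq S$;
\item[(ii)] if $(i,E,j) \in G$, then $[i,j] \in w(E)$;
\item[(iii)] if $(i,E,j) \in \Fc$, then $[i,j] \notin w(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $E$. By Lemma~\ref{Lm:words}(b), the sets $J^r$ decrease as $r$ grows, and $SJ^r \cup J^rS \subseteq J^r$. For variables, use condition~3 and the fact that a non-empty live word determines its pair. The cases of $\wedge$ and $\vee$ follow from condition~4.

Let $E = A \cdot B$. Claim (i) follows from Lemma~\ref{Lm:words}(a), and (ii) from condition~5. For (iii), suppose $[i,k] = uv$ with $u \in w(A)$ and $v \in w(B)$. Both factors are in $S$, so $u = [i,j]$ and $v = [j,k]$ with $i \lt j \lt k$. By the induction hypothesis, neither $(i,A,j)$ nor $(j,B,k)$ is in $\Fc$. By condition~5, $(i,E,k) \notin \Fc$.

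Let $E = A \BS B$; the case of $\SL$ is symmetric. For (i), we have $w(A) \cdot J^{|E|} \subseteq J^{|E|} \subseteq w(B)$. If $g \notin S$, choose $c$ with $\sharp_c^n\, g \notin S$. Then $\sharp_c^n \in J^n \subseteq w(A)$ and $\sharp_c^n\, g \notin w(B)$, so $g \notin w(E)$.

For (ii), let $(j,E,k) \in G$, $z = [j,k]$, and $u \in w(A)$. By Lemma~\ref{Lm:words}(c), either $uz \in J^n \subseteq w(B)$, or $uz$ is live. In the second case Lemma~\ref{Lm:words}(b) gives $u = [i,j]$, where $i \lt j$ and $(i,k)$ is live. Since $u \in w(A)$, we have $(i,A,j) \notin \Fc$. By condition~6, $(i,B,k) \in G$, so $uz = [i,k] \in w(B)$.

For (iii), if $(j,E,k) \in \Fc$, then condition~6 gives $i$ with $[i,j] \in w(A)$ and $[i,j][j,k] = [i,k] \notin w(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:compl}]
Lemma~\ref{Lm:sound} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Given a refutation, condition~2 and Lemma~\ref{Lm:truth} show that $[s,t]$ belongs to $w(A_1) \cdot \ldots \cdot w(A_m)$ but not to $w(C)$. This gives (c)$\Rightarrow$(d). Lemma~\ref{Lm:small} gives (d)$\Rightarrow$(a) and the bound.
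\end{proof}

\section{Complexity of the Theory of Language Models}\label{S:complexity}

\begin{theorem}\label{Th:complexity}
The set of valid sequents in the language $\BS, \SL, \cdot, \wedge, \vee$ is coNEXPTIME-complete. The same holds for the language $\BS, \SL, \cdot, \vee$. For the language $\BS, \SL, \wedge, \vee$, the set of valid sequents is PSPACE-complete.
\end{theorem}

\subsection{Upper Bounds and the Product-Free Fragment}

To establish non-validity, guess a refutation of the size given by Theorem~\ref{Th:compl} and check Definition~\ref{D:ref}. The check takes time polynomial in $n$ and the number of vertices. So validity is in coNEXPTIME.

For a product-free sequent of size $n$, consider backward proof search in $\NC$. The number $\wt(N) + |C|$ never increases. Since $\cdot\, L$ is not used, the vertices of each net are linearly ordered, so they all lie on one path. Thus a net has at most $n+1$ vertices and $O(n^3)$ edges. We may discard rule applications that have a premise equal to the conclusion. Then passing to a premise either adds an edge to the same vertices or strictly decreases $\wt(N) + |C|$. Branches therefore have length $O(n^4)$, and the search runs in alternating polynomial time, that is, in PSPACE.

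PSPACE-hardness is known already for $\BS, \SL, \wedge$. There validity coincides with derivability in $\MALC$ or $\MALC^*$~\cite{Busz82}, which is PSPACE-hard~\cite{KKS25}.

\subsection{The Lower Bound with Additive Disjunction Only}

We use exponential tiling (see~\cite[\S\,6.1]{BGG}). There is a finite set $D$ of dominoes, with relations $H, V \subseteq D^2$, for which the following problem is NEXPTIME-complete. Given $d_0, \ldots, d_{m-1} \in D$, decide whether there is a \emph{solution}, that is, a map $f \colon (\mathbb{Z}/2^m\mathbb{Z})^2 \to D$ such that
\[
 (f(x,y), f(x+1,y)) \in H, \qquad (f(x,y), f(x,y+1)) \in V
\]
for all $x,y$, and $f(x,0) = d_x$ for $0 \le x<m$.

Let $\ell = 2m$. We code cells by \emph{addresses} $\alpha \subseteq \{1, \ldots, \ell\}$, and write $\alpha(t) \in \{0,1\}$ for the $t$-th bit. A \emph{pattern} $\pi$ consists of two dominoes $d_-, d_+$ and non-empty relations $\rho_1, \ldots, \rho_\ell \subseteq \{0,1\}^2$. A pair of maps $f', f$ from addresses to $D$ \emph{exhibits} $\pi$ at $(\beta, \alpha)$ if
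\[
 f'(\beta) = d_-, \qquad f(\alpha) = d_+, \qquad (\beta(t), \alpha(t)) \in \rho_t \ \text{ for all } t .
\]
Take the list of $O(m)$ patterns that describe the following defects:
\begin{itemize}
\item $\beta = \alpha$ and $d_- \ne d_+$;
\item $\alpha$ is the right neighbour of $\beta$ and $(d_-,d_+) \notin H$, or the upper neighbour and $(d_-,d_+) \notin V$;
\item $\beta = \alpha$ is the cell $(x,0)$ with $x<m$, and $d_+ \ne d_x$.
\end{itemize}
For neighbours we use separate patterns for each length $k \le m$ of the carry. The lowest $k$ bits of the relevant coordinate change from $1$ to $0$, the next one (if any) changes from $0$ to $1$, and all other bits agree. A pair $f', f$ exhibits no pattern of the list if and only if $f' = f$ and $f$ is a solution.

Our variables are $a_1, \ldots, a_\ell$, $c_0, \ldots, c_\ell$, $e$, the dominoes, primed copies of all these, and one more variable $b$. The \emph{mirror copy} of a formula or a sequence, denoted by a prime, is obtained by reversing it, exchanging $\BS$ and $\SL$, and priming its variables. Let $K_0 = c_0$ and $K_t = c_t \vee (a_t \cdot c_t)$, and put
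\[
 \Gamma \ = \ c_0,\ K_0 \BS (a_1 \cdot c_1),\ \ldots,\ K_{\ell-1} \BS (a_\ell \cdot c_\ell),\ K_\ell \BS \bigl( (\textstyle\bigvee D) \cdot e \bigr).
\]
For an address $\alpha$, let $\bar a_\alpha$ be the string of the variables $a_t$ with $t \in \alpha$, in increasing order. The \emph{code} of $(\beta, \alpha)$ under $f', f$ is the string
\[
 \bigl( \bar a_\beta\, f'(\beta) \bigr)'\ \bar a_\alpha\, f(\alpha).
\]

A formula built with $\cdot$ and $\vee$ is a regular expression describing a finite set of strings of variables. In any model, its value is the union of the products along these strings. Let $A = \bigvee_s a_s$ and $A_t = \bigvee_{s \ne t} a_s$. Omitting zeroth powers, define
\begin{gather*}
 P_{t,0}(d) = \bigvee_{r < \ell} A_t^r \cdot d, \qquad
 P_{t,1}(d) = \bigvee_{r,q < \ell} A^r \cdot a_t \cdot A^q \cdot d, \\
 E_{\pi,t} = \bigvee_{(i,j) \in \rho_t} P_{t,i}(d_-)' \cdot P_{t,j}(d_+).
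\end{gather*}
Then $f', f$ exhibit $\pi$ at $(\beta,\alpha)$ if and only if the code of $(\beta,\alpha)$ is described by $E_{\pi,t}$ for every $t$. To express ``for every $t$'' without $\wedge$, we use a form of relative double negation (cf.~\cite{KKS}). The sequent is
\[
 \Gamma', \Gamma \vdash e' \cdot W \cdot e, \qquad \text{where} \quad
 W = \bigvee_\pi \Bigl( \bigl( \bigvee_t (b \SL E_{\pi,t}) \bigr) \BS b \Bigr). \tag{$*$}
\]
It does not contain $\wedge$ and is computable in polynomial time.

\begin{lemma}\label{Lm:nosol}
If there is no solution, then $(*)$ is valid.
\end{lemma}

\begin{proof}
Fix a language model $w$, and write $w(\bar q)$ for the product along a string $\bar q$ of variables. Let $u_0, \ldots, u_{\ell+1}$ belong to the values of the members of $\Gamma$. We claim that
\[
 u_0 \ldots u_t \in w(\bar a_\alpha) \cdot w(K_t) \quad \text{for all } t \le \ell \text{ and } \alpha \subseteq \{1, \ldots, t\},
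\]
where the first factor is omitted if $\alpha$ is empty. For $t = 0$ this is clear. If $y \in w(K_{t-1})$, then $yu_t \in w(a_t \cdot c_t)$. This set is contained both in $w(K_t)$ and in $w(a_t) \cdot w(K_t)$, which gives the induction step.

Hence for every address $\alpha$ there is a domino $f(\alpha)$ such that the word $u = u_0 \ldots u_{\ell+1}$ belongs to $w(\bar a_\alpha\, f(\alpha)\, e)$. In the same way, a word $u'$ in the value of $\Gamma'$ gives a map $f'$. There is no solution, so $f', f$ exhibit some $\pi$ at some $(\beta, \alpha)$. Thus $u'u \in w(e') \cdot \{z\} \cdot w(e)$ for a word $z$ that belongs to every $w(E_{\pi,t})$. For any $t$ and any $v \in w(b \SL E_{\pi,t})$ we have $vz \in w(b)$. So $z \in w(W)$.
\end{proof}

\begin{lemma}\label{Lm:sol}
If there is a solution $f$, then $(*)$ is not valid.
\end{lemma}

\begin{proof}
By Theorem~\ref{Th:compl}, a countermodel over some $M_U$ is enough. The right half of $U$ lists points $x_\alpha$ in order of increasing $|\alpha|$, then points $y_\alpha$, and then $k_0, \ldots, k_{\ell+1}$. Here $\alpha$ ranges over addresses. We label pairs of these points by variables as follows:
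\begin{itemize}
\item $(x_\varnothing, k_0)$ by $c_0$;
\item $(x_\alpha, x_{\alpha \cup \{t\}})$ by $a_t$, and $(x_{\alpha \cup \{t\}}, k_t)$ by $c_t$, for $\alpha \subseteq \{1, \ldots, t-1\}$;
\item $(x_\alpha, y_\alpha)$ by $f(\alpha)$, and $(y_\alpha, k_{\ell+1})$ by $e$.
\end{itemize}
The left half is the mirror image, with primed points and labels, and $x'_\varnothing = x_\varnothing$. To the left of everything we put points $h_\alpha$. The value of a variable other than $b$ consists of $0$ and the pairs labelled by it. The value of $b$ consists of $0$ and all pairs except the pairs $(h_\alpha, y_\alpha)$.

We have $(x, k_t) \in w(K_t)$ exactly when $x = x_\alpha$ with $\alpha \subseteq \{1, \ldots, t\}$. Also, $w(K_t)$ does not contain a unit. It follows that $(x_\varnothing, k_0), (k_0,k_1), \ldots, (k_\ell, k_{\ell+1})$ belong to the values of the successive members of $\Gamma$. By symmetry, $(k'_{\ell+1}, k_{\ell+1})$ belongs to the value of the antecedent of $(*)$.

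If this pair belonged to $w(e' \cdot W \cdot e)$, then some $z = (y'_\beta, y_\alpha)$ would belong to $w(W)$. There is exactly one path of labelled pairs from $y'_\beta$ to $y_\alpha$, and it spells the code of $(\beta,\alpha)$ under $f,f$. Since $f$ is a solution, for each $\pi$ there is $t$ with $z \notin w(E_{\pi,t})$. Then $(h_\alpha, y'_\beta) \in w(b \SL E_{\pi,t})$, while $(h_\alpha, y'_\beta)\, z = (h_\alpha, y_\alpha) \notin w(b)$. So $z$ belongs to no disjunct of $W$.
\end{proof}

Lemmas~\ref{Lm:nosol} and~\ref{Lm:sol} give coNEXPTIME-hardness and finish the proof of Theorem~\ref{Th:complexity}.

\section{Distributivity Is Not the Only Obstacle}\label{S:nfa}

We now ask whether nets can be avoided by adding axioms to the ordinary calculus. Extra axioms are understood as schemes, and cut is allowed.

\begin{theorem}\label{Th:nfa}
Let $\mathcal{A}$ be a set of valid sequents in which only finitely many variables occur. Then some valid sequent in the language $\BS, \wedge, \vee$ is not derivable in $\MALC + \Dc + \mathcal{A}$ (in the non-strict setting, in $\MALC^* + \Dc + \mathcal{A}$).
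\end{theorem}

In particular, $\MALC + \Dc$ is incomplete for L-models, and so is each of its sound extensions by finitely many axioms.

For algebras of binary relations with union and residuals, non-finite axiomatizability results are due to Mikul\'as~\cite{Mikulas} and to Andr\'eka, Mikul\'as, and N\'emeti~\cite{AMN}. Our algebras are a variant of the Monk algebras of relation algebra theory, and the construction with a flexible colour is also standard there (see~\cite{Monk,HH}). What allows us to apply this method to languages is Theorem~\ref{Th:compl}.

Recall that $\MALC + \Dc$ is sound in every distributive lattice with an associative residuated product. If the product has a unit, so is $\MALC^* + \Dc$. If, in addition, the product is commutative and the unit is the greatest element, so is $\IAL + \Dc$.

Let $\Omega = \{1, \ldots, m\}$, where $m \ge 3$, be a set of \emph{colours}. Put
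\[
 c \circ d = \Omega \quad \text{for } c \ne d, \qquad c \circ c = \Omega - \{c\},
\]
and extend $\circ$ to subsets by taking unions. This product is commutative. It is associative, since a product of three non-empty sets is $\Omega$ under either bracketing. In the non-strict setting we add an element $\iota$ to $\Omega$, with $\iota \circ x = x \circ \iota = \{x\}$ for all $x$; the letter $\Omega$ still denotes the set of colours. Let $\Mf_m$ be the resulting powerset algebra. Its product preserves unions and is therefore residuated.

By Ramsey's theorem there is $R$ such that every $m$-colouring of the pairs of an $R$-element set has a monochromatic triangle. Define
\begin{gather*}
 C = \bigvee_{c \in \Omega} \bigl( p_c \wedge (p_c \BS r_c) \bigr), \qquad
 Z = \bigvee_{c \in \Omega} (p_c \wedge r_c), \\
 X = C \wedge (C \BS C) \wedge (Z \BS Z) \wedge \bigl( Z \BS (C \BS Z) \bigr).
\end{gather*}
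Let $\Xi_m$ be the sequent $X, \ldots, X \vdash Z$, with $R+1$ copies of $X$.

\begin{lemma}\label{Lm:ramsey}
The sequent $\Xi_m$ is valid, but fails in $\Mf_m$.
\end{lemma}

\begin{proof}
Let $u_1, \ldots, u_{R+1} \in w(X)$ and write $u_{i,j} = u_{i+1} \ldots u_j$ for $i<j$. The first two conjuncts of $X$ give $u_{i,j} \in w(C)$. Colour each pair $1 \le i<j \le R$ by some $c$ with $u_{i,j} \in w(p_c \wedge (p_c \BS r_c))$. A monochromatic triangle $i<j<k$ gives $u_{i,k} \in w(p_c) \cap w(r_c) \subseteq w(Z)$. The last conjunct gives $u_{i,k+1} \in w(C \BS Z)$, so $u_{0,k+1} \in w(Z)$. The third conjunct then gives $u_{0,R+1} \in w(Z)$.

In $\Mf_m$, interpret $p_c$ as $\{c\}$ and $r_c$ as $\Omega - \{c\}$. Then $p_c \BS r_c$ has value $\{c\}$. Hence $C$, $X$, and the antecedent have value $\Omega$, while $Z$ has value $\varnothing$.
\end{proof}

\begin{lemma}\label{Lm:local}
If $2^k < m$, then every valid sequent with at most $k$ variables holds in $\Mf_m$ under all valuations.
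\end{lemma}

\begin{proof}
Fix a valuation $v$. Partition $\Omega$ into \emph{classes} according to membership in the values of the $k$ variables. Some class $\varphi$ has at least two elements. For classes $\alpha, \beta, \gamma$, call $(\alpha,\beta,\gamma)$ \emph{allowed} unless $\alpha = \beta = \gamma$ is a singleton. Then $\alpha \circ \beta$ is the union of all $\gamma$ such that $(\alpha,\beta,\gamma)$ is allowed.

Call $Y \in \Mf_m$ \emph{uniform} if $Y \cap \Omega$ is a union of classes. Uniform sets are closed under $\cap$, $\cup$, and $\circ$. They are also closed under residuals. Indeed, let $Y, Y'$ be uniform and let $d$ range over a class with at least two elements. The set $Y \circ \{d\}$ is $\Omega$ if $Y$ meets $\Omega$, is $\{d\}$ if $Y = \{\iota\}$, and is empty if $Y$ is. So the truth of $Y \circ \{d\} \subseteq Y'$ does not depend on $d$.

We construct a linear order $U$ and assign a class $\kappa(x,y)$ to each pair $x<y$, so that the following hold.
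\begin{enumerate}
\item[(i)] For $x<y<z$, the triple $(\kappa(x,y), \kappa(y,z), \kappa(x,z))$ is allowed. We call it the type of the triangle.
\item[(ii)] For each allowed $(\alpha,\beta,\gamma)$, every pair of class $\alpha$ is the side $(x,y)$ of a triangle of this type. Likewise, every pair of class $\beta$ is the side $(y,z)$ of such a triangle, and every pair of class $\gamma$ is the side $(x,z)$ of one.
\end{enumerate}
Start with one pair of class $\varphi$, and meet the demands of (ii) one by one in countably many stages. Each stage inserts a new point in a suitable place. Two pairs containing it have prescribed classes, and we give all the others the class $\varphi$. Every new triangle is the prescribed one or has a side of class $\varphi$, so (i) is preserved. By (ii), every class occurs.

For a uniform $Y$, let $\eta(Y) \subseteq M_U$ consist of $0$, the pairs whose class is contained in $Y$, and also $1$ if $\iota \in Y$. The map $\eta$ preserves $\cap$ and $\cup$, and it preserves and reflects inclusion. By (i) and (ii), it preserves products. For the same reason, a pair of class $\beta$ belongs to $\eta(Y) \BS \eta(Y')$ if and only if $Y \circ \beta \subseteq Y'$. The element $0$ always belongs to this set, and $1$ belongs to it if and only if $Y \subseteq Y'$. Thus $\eta$ preserves $\BS$, and symmetrically $\SL$.

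So $A \mapsto \eta(v(A))$, on formulae in the given variables, defines a model over $M_U$. By Theorem~\ref{Th:compl}, our valid sequent is true in it. Hence it holds under $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:nfa}]
Let $\mathcal{A}$ use $k$ variables, and take $m \ge 3$ with $m > 2^k$. By Lemma~\ref{Lm:local}, all instances of $\mathcal{A}$ hold in $\Mf_m$. Hence so does everything derivable in the extended calculus. By Lemma~\ref{Lm:ramsey}, the valid sequent $\Xi_m$ is not derivable.
\end{proof}

The article~\cite{KKS} also considers systems with permutation and weakening, interpreted in commutative and monotone language models. These are models over monoids too. The next statement shows that none of those systems becomes complete when $\Dc$ is added.

\begin{proposition}
There is a sequent that is true in all models over semigroups and monoids, but is not derivable in $\IAL + \Dc$.
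\end{proposition}

\begin{proof}
Let $m = 3$; one can take $R = 17$~\cite{GG}. Take variables $p_{d,c}$ for $1 \le d \le 18$ and $c \in \Omega$. Put $C_d = \bigvee_c p_{d,c}$ and $Y = C_1 \wedge \bigwedge_{d<18} (C_d \BS C_{d+1})$. Consider the sequent
\[
 \underbrace{Y, \ldots, Y}_{18} \ \vdash \bigvee_{\substack{1 \le i<j<k \le 17 \\ c \in \Omega}} C_i \cdot \bigl( p_{k-i,c} \wedge (p_{j-i,c} \cdot p_{k-j,c}) \bigr) \cdot C_{18-k}.
\]
If $u_1, \ldots, u_{18} \in w(Y)$, then $u_{i,j} \in w(C_{j-i})$. A monochromatic triangle shows that $u_{0,18}$ belongs to one of the disjuncts.

Now take an algebra consisting of a greatest element, which is the unit, and all pairs $(d,Q)$ with $d \ge 1$ and $\varnothing \ne Q \subseteq \Omega$. Let $(d,Q) \le (d',Q')$ if $d>d'$, or if $d = d'$ and $Q \subseteq Q'$. This is a stack of Boolean lattices, in which $(d+1,\Omega)$ serves as the bottom of level $d$. So it is a distributive lattice. The product $(d,Q)(d',Q') = (d+d', Q \circ Q')$ is associative and commutative, and it preserves binary joins. There are no infinite ascending chains, and $xz \le z$ for all $x,z$. Hence $\{y \mid xy \le z\}$ has a greatest element, and the product is residuated.

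Thus $\IAL + \Dc$ is sound in this algebra. Interpret $p_{d,c}$ as $(d,\{c\})$. Then $Y$ has value $(1,\Omega)$, and the antecedent has value $(18,\Omega)$. The middle factor of a disjunct has value $(k-i+1,\Omega)$. So the succedent has value $(19,\Omega)$, and the sequent fails.
\end{proof}

\section{Undecidability with $\top$ or $\bot$}\label{S:top}

In Lemma~\ref{Lm:truth}, words outside $S$ satisfy no subformula of the sequent. A constant for the greatest language would break this property, and we show that the obstacle is essential. In this section we work in the strict setting, with $w(\top) = \Sigma^+$ and $w(\bot) = \varnothing$.

\begin{theorem}\label{Th:top}
If $\top$ or $\bot$ is added to $\BS, \SL, \cdot, \wedge, \vee$, then the set of sequents true in all L-models is $\Pi^0_1$-hard. In particular, it is not recursively enumerable.
\end{theorem}

\begin{proof}
Since $\top$ is definable as $\bot \BS \bot$, it suffices to consider $\top$. Disjointness of two context-free languages of non-empty words over $\{a_1,a_2\}$ is $\Pi^0_1$-complete, by the reduction from Post's problem in~\cite{BPS}. Take two grammars in Chomsky normal form, with disjoint sets of nonterminals and start symbols $S_1, S_2$. We may assume that each nonterminal has a rule.

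Our variables are the nonterminals, the terminals, and $q$. For a nonterminal $X$, let $R_X$ be the disjunction of the right-hand sides of its rules. Put
\begin{gather*}
 A = q \wedge \bigwedge_X \bigl( X \BS (R_X \cdot q) \bigr), \qquad
 B = \top \cdot \bigl( q \wedge (\top \cdot \top) \bigr), \\
 E = (B \SL A) \vee (a_1 \wedge a_2) \vee \bigl( (a_1 \vee a_2) \wedge (\top \cdot \top) \bigr).
\end{gather*}
We claim that the two languages are disjoint if and only if the sequent
\[
 S_1 \wedge S_2 \vdash E \vee (\top \cdot E) \vee (E \cdot \top) \vee (\top \cdot E \cdot \top)
\]
is true in all L-models.

Suppose that the languages meet. Let $\Sigma = \{a_1, a_2, q\}$, interpret each of these three variables by the corresponding one-letter word, and let $w(X)$ be the language generated from $X$. Then $w(X) = w(R_X)$, so $q \in w(A)$. Since $w(B) = \varnothing$, we get $w(B \SL A) = \varnothing$ and $w(E) = \varnothing$. The antecedent is non-empty, so the sequent is false.

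Conversely, let a word $z$ falsify the sequent in an L-model. Then no factor $y$ of $z$ belongs to $w(E)$. In particular, there is $u \in w(A)$ with $yu \notin w(B)$. The latter means that each proper suffix of $yu$ lying in $w(q)$ is a single letter. So $u$ is a single letter. If $y \in w(X)$, then $yu \in w(R_X) \cdot w(q)$, and the second factor must be $u$. Hence $y \in w(R_X)$.

By induction on length, each factor of $z$ in $w(X)$ belongs to a product $w(a_{i_1}) \cdot \ldots \cdot w(a_{i_r})$, where $X$ generates $a_{i_1} \ldots a_{i_r}$. Apply this to $z$ with $S_1$ and with $S_2$. By the last two disjuncts of $E$, the factors of $z$ in $w(a_1) \cup w(a_2)$ are single letters, and none belongs to both sets. So the two generated strings coincide.
\end{proof}

\section{Concluding Remarks}

We have described the sequents that are true for formal languages under product, divisions, intersection, and union. They are exactly the sequents derivable in the calculus of nets. Their set is coNEXPTIME-complete, and PSPACE-complete in the absence of product. The incompleteness caused by disjunction goes beyond the distributivity law and cannot be repaired by axioms in finitely many variables. Decidability depends on the absence of constants: it is lost with the unit in L$\varepsilon$-models~\cite{KKS}, and with $\top$ or $\bot$ in L-models.

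Our results concern validity only, and not consequence from hypotheses. We leave the following questions open.
\begin{itemize}
\item The sequents $\Xi_m$ use conjunction. Is every valid sequent in the language $\BS, \SL, \vee$ derivable in $\MALC + \Dc$?
\item The sequent $(*)$ uses both divisions. What is the complexity of validity in the language $\BS, \cdot, \wedge, \vee$?
\item Do Theorems~\ref{Th:complexity} and~\ref{Th:nfa} have analogues for commutative and for monotone language models?
\item What is the exact complexity of the theory in Theorem~\ref{Th:top}? Is the theory of L$\varepsilon$-models with $\top = \Sigma^*$ decidable? Our encoding recognizes single letters by means of $\top \cdot \top$, so it does not apply there.
\end{itemize}

\end{document}
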